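\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\title[Extremal decomposition for harmonic measure]
{Extremal decomposition for harmonic measure: the optimal mean and the arithmetic mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a continuum split the unit disk into $n\ge2$ simply connected domains, each containing a point of the circle $|z|=\rho$, and let $\omega_1,\dots,\omega_n$ be the harmonic measures of the continuum at these points. Dubinin and Vuorinen found an increasing function $\Psi$ for which the $\Psi$-mean of the $\omega_k$ is smallest for $n$ equal sectors. We find all functions with this property: they are the convex functions of $\mu(\sin(\pi\omega/2))$, where $\mu$ is the module of the Gr\"otzsch ring. We then determine the infimum of the arithmetic mean of the $\omega_k$ for all $n$ and $\rho$. For two opposite points this problem was solved by Barnard, Cole and Solynin. Our inequalities hold also for multiply connected domains.
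\end{abstract}

\maketitle

\section{Introduction and formulation of the results}

The classical problems on extremal decomposition deal with inner radii of nonoverlapping domains; see \cite{d2}. Their study for harmonic measure was taken up by Barnard, Cole and Solynin \cite{bcs}. Let a continuum $E\subset\overline U$ split the disk $U=\{|z|<1\}$ into simply connected domains $D_1,\dots,D_n$, $n\ge2$, and let $a_k\in D_k$, $|a_k|=\rho$. Write $\omega_k=\omega(a_k,E,D_k)$ for the harmonic measure of $E$ at $a_k$. For $n=2$ and $a_1=-a_2$, the paper \cite{bcs} finds the least value of $(\omega_1+\omega_2)/2$. For $n\ge3$ equally spaced points it conjectures that $\max_k\omega_k$ is least for $n$ equal sectors with the points on their bisectors. In that configuration every $\omega_k$ equals
$$\omega^*=1-\frac4\pi\arctan\rho^{n/2}.$$
Dubinin and Vuorinen \cite{dv} proved the conjecture for arbitrary points of the circle by showing that
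\begin{equation}\label{dv}
\frac1n\sum_{k=1}^n\Psi(\omega_k)\ge\Psi(\omega^*)=-n\log\rho,
\qquad \Psi(\omega)=\log\frac{1+\sin(\pi\omega/2)}{1-\sin(\pi\omega/2)} .
\end{equation}
We know of no later improvement of \eqref{dv}. It leaves two questions open. Which functions can replace $\Psi$? And how small can the arithmetic mean of the $\omega_k$ be when $n\ge 3$? We answer both, in a wider class of configurations.

Call a system of pairwise disjoint domains $D_k\subset U$ and points $a_k\in D_k$, $k=1,\dots,n$, \emph{$\rho$-admissible} if $n\ge2$, $|a_k|\le\rho<1$, and no $D_k$ contains a circle $|z|=r$ with $\rho\le r<1$. The last condition excludes, for instance, a very small disk paired with its exterior in $U$. From now on
$$\omega_k=\omega(a_k,U\cap\partial D_k,D_k).$$
The configurations of \cite{dv} are admissible, and for them $U\cap\partial D_k\subset E$. Hence our estimates apply to them. Let $\mathcal K$ and $\mathcal E$ be the complete elliptic integrals, and let
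$$\mu(r)=\frac\pi2\,\frac{\mathcal K(\sqrt{1-r^2})}{\mathcal K(r)},\qquad \mu(1)=0,$$
be the module of the Gr\"otzsch ring, a decreasing function of $r$.

\begin{theorem}\label{th1}
For every $\rho$-admissible system,
\begin{equation}\label{main1}
\frac1n\sum_{k=1}^n\mu\Big(\sin\frac{\pi\omega_k}2\Big)\le
\mu\Big(\sin\frac{\pi\omega^*}2\Big)=\mu\Big(\frac{1-\rho^n}{1+\rho^n}\Big).
\end{equation}
Equality holds for $n$ equal sectors. If $n=2$, then every pair $\omega_1,\omega_2\in(0,1)$ that gives equality is realized by a crosscut $E$ of $U$ and the points $\pm\rho$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\Phi$ be increasing on $(0,1)$, and put $\Phi(1)=\Phi(1-)$. The inequality $\frac1n\sum\Phi(\omega_k)\ge\Phi(\omega^*)$ holds for all $n$, all $\rho$ and all $\rho$-admissible systems if and only if $\Phi(\omega)$ is a convex function of $\mu(\sin(\pi\omega/2))$.
\end{corollary}

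The function $\Psi$ is strictly convex in this sense, so \eqref{main1} is strictly stronger than \eqref{dv}. The function $\Phi(\omega)=\omega$ is not convex in this sense, and the arithmetic mean has a different answer. Put
$$S_1=\arctan\sqrt{\frac{2\rho}{1+\rho^2}},\qquad S_m=m\arctan\rho^{m/2},\quad m\ge2 .$$

\begin{theorem}\label{th2}
For every $n\ge2$, every $\rho\in(0,1)$ and every $\rho$-admissible system,
\begin{equation}\label{main2}
\frac1n\sum_{k=1}^n\omega_k\ \ge\ 1-\frac4{\pi n}\max_{1\le m\le n}S_m .
\end{equation}
The right side is the exact infimum, already for decompositions by a continuum into simply connected domains with $|a_k|=\rho$.
\end{theorem}

The term $S_m$, $m\ge2$, corresponds to $m$ equal sectors, with the other $n-m$ domains shrinking to a point. The term $S_1$ corresponds to the disk slit along $[-1,-\rho]$. The best $m$ is $1$ up to $\rho=0.346\ldots$, then $2$ up to $\rho=0.418\ldots$, then $3$ up to $\rho=0.538\ldots$, and so on until it reaches $n$. In particular, $n$ equal sectors minimize the arithmetic mean whenever $\rho^n\ge1/8$. We do not classify the cases of equality. If the points are fixed at the vertices of a regular polygon and $n\ge3$, we claim sharpness of \eqref{main2} only when the maximum occurs at $m=n$.

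The proof in \cite{dv} integrates Dubinin's inequality for inner radii with free poles \cite{d1}. We use instead Baernstein's symmetrization theorem \cite{b} and the extremal metric method. Modules of quadrilaterals were already used for two opposite points in \cite{bcs}, and we claim no novelty for that case. For fixed equally spaced points, \eqref{main1} is an inequality of the kind supplied by Jenkins' theory \cite{j}, whose relevance is noted in \cite{bcs}. The idea of retaining only the total angular size of the domains is familiar from the Denjoy--Carleman--Ahlfors theorem and from Marcus' radial averaging \cite{m}. Our main tool is Lemma \ref{key}, in which each domain may be compared with a different sector. The proof of Theorem \ref{th2} also uses finitely many numerical values of elementary functions and of $\mathcal K$, which are given in the text.

\section{Proof of Theorem \ref{th1}}

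Put $L=-\log\rho$ and $\Lambda=2/L$. For $x>0$ write $s=1/\cosh x$, $t=\tanh x$, $K=\mathcal K(s)$, $K'=\mathcal K(t)$, and define
$$p(x)=\arctan e^{-x}=\tfrac12\arcsin s,\qquad Y(x)=\frac{2K}{\pi K'} .$$
The standard properties of $\mu$ \cite[Ch.~5]{avv} give
\begin{equation}\label{Y}
Y(x)=\frac4{\pi^2}\mu(t)=\frac1{\mu(s)}=\frac2{\mu(e^{-2x})}>\frac1{x+\log2},
\qquad Y'(x)=-\frac1{tK'^2}.
\end{equation}
Define $x_k\in(0,\infty]$ and $y_k\ge 0$ by
$$1-\omega_k=\frac4\pi\,p(x_k),\qquad y_k=Y(x_k)=\frac4{\pi^2}\,\mu\Big(\sin\frac{\pi\omega_k}2\Big).$$
Thus \eqref{main1} says that $\sum y_k\le nY(n/\Lambda)$. Further, let
$$P(x)=-x^2Y'(x),\qquad A(x)=Y(x)-P(x)/x,$$
$$w_x(\xi)=\frac{\sinh x\cosh x}{\cosh(x+x\xi)\cosh(x-x\xi)}=\frac{\tanh x}{1+\sinh^2(x\xi)/\cosh^2x},\qquad \xi\ge0 .$$
For $x=\infty$ put $P=1$, $A=0$, and let $w_\infty$ be the indicator of $[0,1]$. In all cases $\int_0^\infty w_x\,d\xi=1$.

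\begin{lemma}\label{key}
Let $X_k\in(0,\infty]$ and $c_k\ge0$, $k=1,\dots,n$, and suppose that $\max c_k$ is attained by at least two indices. If $W$ is integrable and $c_kP(X_k)w_{X_k}\le W$ for all $k$, then for every $\rho$-admissible system
$$\sum_{k=1}^nc_k\big(y_k-A(X_k)\big)\le\Lambda\int_0^\infty W\,d\xi .$$
\end{lemma}

\begin{proof}
\emph{The metrics.} Let $\zeta=\xi+i\eta$ and $\Pi_x=\{\xi>0,\ 0<\eta<\pi/(2x)\}$. The Schwarz--Christoffel integral
$$f_x(\zeta)=\frac x{sK'}\int_0^\zeta\frac{du}{\sqrt{\sinh^2x-\sinh^2xu}}$$
maps $\Pi_x$ onto the rectangle $(0,1)\times(0,\frac\pi2Y(x))$. The side $\xi=0$ and the ray $[1,\infty)$ go to the vertical sides. We have
$$|\sinh^2x-\sinh^2x\zeta|^2=\big(\sinh^2(x+x\xi)+\sin^2x\eta\big)\big(\sinh^2(x-x\xi)+\sin^2x\eta\big).$$
So $|f_x'|^2$ decreases in $\eta$, and it equals $P(x)w_x(\xi)$ on the top side of $\Pi_x$. In the quadrant $\xi,\eta\ge0$ define $e_x=|f_x'|^2-P(x)w_x$ on $\overline\Pi_x$ and $e_x=0$ elsewhere. Put $e_\infty=0$. Then
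\begin{equation}\label{mass}
e_x\ge0,\qquad\iint e_x\,d\xi\,d\eta=\frac\pi2A(x).
\end{equation}
In the metric $(P(x)w_x+e_x)^{1/2}|d\zeta|$, the map $\eta\mapsto\min(\eta,\pi/(2x))$ does not increase length. Hence every curve in the quadrant that joins the line $\xi=0$ to the ray $[1,\infty)$ has length at least $1$. This is clear also for $x=\infty$.

\emph{Symmetrization.} For $\rho<R<1$, the number $1-\omega_k$ does not exceed the harmonic measure at $a_k$ of the circle $|z|=R$ in the component of $D_k\cap\{|z|<R\}$ containing $a_k$. Exhaust $D_k$ from within, rescale by $1/R$, and let $R\to1$ at the end. Since the assertion is continuous in $\Lambda$, we may thus assume that each $D_k$ is bounded by finitely many radial segments and circular arcs centered at $0$. If $\omega_k=1$, then $y_k=0$; we discard such a domain and put $h_k=0$ and $G_k=\emptyset$ below. The remaining domains reach the circle $T=\partial U$.

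Let $D_k^*$ be the circular symmetrization of $D_k$ about the positive axis. Baernstein's theorem \cite[Theorem 7]{b} states in particular that, with harmonic measures extended by zero,
$$\max_{|z|=\rho}\omega(z,T\cap\partial D_k,D_k)\le\omega(\rho,T\cap\partial D_k^*,D_k^*).$$
By the maximum principle the left side is at least $1-\omega_k$.

At most one of the remaining domains, say $D_i$, contains a circle centered at $0$. If there is one, let $r_0\le\rho$ be the supremum of the radii of such circles. The other domains do not meet the disk $|z|<r_0$, and we add this disk to $D_i^*$. Now all the $D_k^*$ are simply connected and symmetric, and $D_k^*\cap\mathbb R=(d_k,1)$ with $-\rho\le d_k<\rho$. Here $d_k<0$ only for $k=i$. Replacing $(D_k,a_k)$ by $(D_k^*,\rho)$ does not decrease $y_k$, so we keep the notation $x_k,y_k$ for the new pairs.

Use the coordinates $z=e^{-L\xi+iL\eta}$ and put $H=\pi/L$. Up to a null set, the upper half of $D_k^*$ becomes
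$$G_k=\{\xi>0,\ 0<\eta<h_k(\xi)\},\qquad\text{where }\ \sum_kh_k\le H\ \text{ a.e.}$$
In the half-strip $\{\xi>0,\ |\eta|<\pi/(2x)\}$, the side $\xi=0$ has harmonic measure $\frac4\pi p(x)$ at $\zeta=1$. So $D_k^*$ can be mapped conformally and symmetrically onto this half-strip with $x=x_k$, with $\rho$ going to $1$ and the arc on $T$ going to the side $\xi=0$. Consequently the curves in the upper half of $D_k^*$ that join $T$ to $(d_k,\rho]$ form a family of module $\frac\pi2y_k$.

\emph{The estimate.} For $k\ne i$ put $\sigma_k^2=W+c_ke_{X_k}$. The curves of the $k$th family have $\sigma_k$-length at least $\sqrt{c_k}$, so
\begin{equation}\label{area}
\frac\pi2c_ky_k\le\iint_{G_k}\sigma_k^2\,d\xi\,d\eta .
\end{equation}
The curves of the $i$th family may also end on the ray $\{\eta=H,\ \xi\ge1\}$. Choose $l\ne i$ with $c_l\ge c_i$ and put
$$\sigma_i^2=W(\xi)+c_ie_{X_i}(\xi,\eta)+c_le_{X_l}(\xi,H-\eta).$$
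The curves ending on that ray have length at least $\sqrt{c_l}\ge\sqrt{c_i}$, so \eqref{area} holds for $k=i$ too. Since $h_l\le H-h_i$, the reflection of $G_i$ under $\eta\mapsto H-\eta$ does not overlap $G_l$. Therefore the two integrals involving $c_le_{X_l}$ total at most $\frac\pi2c_lA(X_l)$. Summing \eqref{area} and using \eqref{mass}, we get
$$\frac\pi2\sum c_ky_k\le H\int_0^\infty W\,d\xi+\frac\pi2\sum c_kA(X_k).$$
As $H=\pi\Lambda/2$, this is the assertion.
\end{proof}

Take $c_k=1$, $X_k=X=n/\Lambda$ and $W=P(X)w_X$ in the lemma. We obtain $\sum y_k\le nA(X)+P(X)\Lambda=nY(X)$, which is \eqref{main1}.

Now let $n=2$, and let $y_1,y_2>0$ satisfy $y_1+y_2=2Y(L)$. By reflection, $f_L$ gives a map of the upper half-disk onto a rectangle of width $1$ and height $\pi Y(L)$. Its vertical sides correspond to the semicircle and to $[-\rho,\rho]$. Cut the rectangle horizontally into pieces of heights $\frac\pi2y_1$ and $\frac\pi2y_2$. The preimage of the cut, together with its mirror image in $\mathbb R$, is a crosscut of $U$. By the computation of the module in the lemma, it realizes $y_1,y_2$ at the points $\pm\rho$. Theorem \ref{th1} is proved.

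Sufficiency in Corollary \ref{cor} follows from \eqref{main1} and Jensen's inequality. Conversely, $2Y(L)$ takes every positive value, so the crosscuts just constructed show that $\Phi$ is midpoint convex as a function of $y$. Being monotone, it is convex. Finally, $\Psi(\omega_k)=2x_k$, and \eqref{Y} shows that $Y$ is decreasing and strictly convex. So is its inverse, which proves our remark about $\Psi$.

\section{Proof of Theorem \ref{th2}}

We begin with sharpness. For $m\ge2$ take $m$ equal sectors with points of modulus $\rho$ on their bisectors. For $m=1$ take $U\setminus[-1,-\rho]$ with the point $\rho$. In both cases $\sum(1-\omega_k)=\frac4\pi S_m$. If $m<n$, remove a small closed disk centered at a point of modulus $\rho$ on one of the slits. Divide its interior into $n-m$ domains by rays from the origin. As the disk shrinks, $\sum(1-\omega_k)\to\frac4\pi S_m$.

To prove \eqref{main2}, define $\Gamma$ on $[0,\infty)$ by $\Gamma(Y(x))=p(x)$ and $\Gamma(0)=0$. Number the domains so that $y_1\ge\dots\ge y_n$, and put $y_{n+1}=0$. We must show that
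$$\Sigma:=\sum_{k=1}^n\Gamma(y_k)\le\max_{1\le m\le n}S_m .$$

\subsection*{Auxiliary functions}
By \eqref{Y} and the formula for the derivative of $\mathcal K$,
$$\beta(x):=\Gamma'(Y(x))=\tfrac12stK'^2,\qquad
\frac{\beta'(x)}{\beta(x)}=\frac1t\Big(\frac{2\mathcal E(t)}{\mathcal K(t)}-1\Big).$$
Since $\mathcal E/\mathcal K$ decreases, $\beta$ increases up to a point $x_*=1.52\ldots$ and decreases afterwards. Thus $\Gamma$ is convex on $[0,Y(x_*)]$ and concave on $[Y(x_*),\infty)$. Let
$$\tau_x(y)=p(x)+\beta(x)(y-Y(x))$$
be its tangent line at $Y(x)$. If $\theta\le Y(x_*)$, then $\tau_x(\theta)$ decreases in $x\in(0,x_*)$. So if $X<x_*$ and $\tau_X(\theta)\ge\Gamma(\theta)$, then $\Gamma\le\tau_x$ on $[\theta,\infty)$ for all $x\le X$.

Applying the metric $(P(X)w_X+e_X)^{1/2}|d\zeta|$ in $\Pi_x$ gives $Y(x)\le A(X)+P(X)/x$ for all $x$ and $X$. Thus $Y$, as a function of $1/x$, lies below its tangents and is concave. It follows that $P$ increases and $A$ decreases.

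Put $\varphi(x)=xp(x)$ and
$$\lambda(x)=\beta(x)P(x)=\frac{x^2}{2\cosh x},\qquad
b(x)=\tau_x(A(x))=p(x)-\frac{\lambda(x)}x=\varphi'(x).$$
On $(0,2]$, $\lambda$ increases and $b$ decreases. The function $b$ vanishes at $x_0=1.0758\ldots$, and $\lambda_0:=\lambda(x_0)=0.35356\ldots$. We regard $S_m$ as a function of $\Lambda$. For $m\ge2$,
$$S_m(\Lambda)=m\,p(m/\Lambda)=\Lambda\varphi(m/\Lambda),\qquad S_m'(\Lambda)=\lambda(m/\Lambda).$$
The tangent line to $S_m$ at the point $m/x$ is $mb(x)+\lambda(x)\Lambda$, and $S_2$ is concave for $\Lambda\ge1$. By \eqref{Y},
\begin{equation}\label{F}
S_1=\Gamma(F),\qquad\text{where }\ F:=2Y(L)=Y\big(\tfrac12\log\cosh L\big).
\end{equation}
The derivative $S_1'(\Lambda)=L^2\tanh(L/2)/(4\sqrt{\cosh L})$ increases with $L$ for $L\le4$. Hence $S_1$ is concave for $\Lambda\ge1/2$.

The following values have errors below $10^{-5}$. They can be checked with the arithmetic-geometric mean.
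$$
\begin{array}{c|ccc@{\qquad}c|ccc}
x&p&Y&\beta&x&p&Y&\beta\\ \hline
0.13&0.72058&1.38928&0.15948&1.24&0.28169&0.51753&0.99347\\
0.33&0.62331&1.01479&0.39282&1.311&0.26329&0.49913&1.00601\\
0.66&0.47704&0.74407&0.70984&2&0.13452&0.37132&0.96375\\
1&0.35251&0.59142&0.91784&2.3&0.09992&0.33410&\\
x_0&0.32865&0.56585&0.94764&2.64&0.07124&0.30002&\\
1.21&0.28980&0.52572&0.98690&7&0.00091&0.12999&
\end{array}
$$
In particular $P(2)\approx0.55160$, $A(2)\approx0.09552$ and $A(x_0)<0.22$. Set
$$\theta_0=Y(7),\qquad\theta_1=Y(2.64),\qquad\theta_2=Y(2.3),\qquad\theta_3=Y(2).$$
These numbers increase, and $\Gamma$ is convex on $[0,\theta_3]$. The table gives $\tau_{x_0}(\theta_1)>0.076$, $\tau_{1.21}(\theta_2)>0.1006$ and $\tau_{1.311}(\theta_3)>0.1346$. Therefore
\begin{equation}\label{tan}
\Gamma\le\tau_x\ \text{ on }\
\begin{cases}
[\theta_1,\infty)&\text{if }x\le x_0,\\
[\theta_2,\infty)&\text{if }x\le1.21,\\
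[\theta_3,\infty)&\text{if }x\le1.311.
\end{cases}
\end{equation}

\subsection*{The contribution of small domains}
Let $(\theta,\kappa,X_-)$ be one of the triples
$$(\theta_1,\ 0.35,\ 0.87),\qquad(\theta_2,\ 0.42,\ 0.956).$$

\begin{lemma}\label{small}
Let $2\le j\le n$, $y_{j+1}\le\theta$ and $\gamma\ge\kappa$, and suppose that
\begin{equation}\label{dom}
\gamma P(X)w_X\ge\kappa P(2)w_2\quad\text{on }[0,\infty).
\end{equation}
Then
\begin{equation}\label{basic}
\Sigma\le\gamma P(X)\Lambda+\sum_{k=1}^jB_k,\qquad B_k:=\Gamma(y_k)-\gamma\big(y_k-A(X)\big).
\end{equation}
Condition \eqref{dom} holds for $\gamma=\beta(X)$ whenever $X_-\le X\le2$.
\end{lemma}

\begin{proof}
By convexity and the table, $\Gamma(y)\le0.01y$ on $[0,\theta_0]$ and $\Gamma(y)\le\kappa(y-A(2))$ on $[\theta_0,\theta]$. Also $0.01w_\infty\le\kappa P(2)w_2$, because $w_2>0.49$ on $[0,1]$. Apply Lemma \ref{key} with $W=\gamma P(X)w_X$ and
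$$(c_k,X_k)=\begin{cases}(\gamma,X),&k\le j,\\ (\kappa,2),&k>j,\ y_k>\theta_0,\\ (0.01,\infty),&k>j,\ y_k\le\theta_0.\end{cases}$$
This gives \eqref{basic}.

For fixed $\xi$, the function
$$\lambda(X)w_X(\xi)=\frac{X^2\sinh X}{2\cosh(X+X\xi)\cosh(X-X\xi)}$$
is logarithmically concave in $X$. So it suffices to prove the last assertion for $X=2$, where it is clear, and for $X=X_-$. For $X=0.87$ and $X=0.956$ the product $\lambda(X)\tanh X$ exceeds $0.18919$ and $0.22727$ respectively. In both cases it exceeds $1.016\,\kappa P(2)\tanh2$. It remains to observe that, for both values of $X$,
$$1.016\Big(1+\frac{\sinh^22\xi}{\cosh^22}\Big)-\Big(1+\frac{\sinh^2X\xi}{\cosh^2X}\Big)\ge0.016-0.124\xi^2+0.257\xi^4>0 .$$
The first inequality holds coefficient by coefficient in the Taylor series. The second holds because the discriminant is negative.
\end{proof}

Note that if $\gamma=\beta(X)$ and $\Gamma(y_k)\le\tau_X(y_k)$, then $B_k\le b(X)$. Also, $\beta(X)>0.42$ for $0.87\le X\le2$. Finally, Lemma \ref{key} with $c_1=c_2=1$, the other $c_k$ zero and $X_k=L$, and then with all $c_k=1$ and $X_k=\infty$, gives
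\begin{equation}\label{two}
y_1+y_2\le F,\qquad\sum_{k=1}^ny_k\le\Lambda .
\end{equation}

\subsection*{The case $y_2>\theta_1$}
In (a) and (b) below, $j\ge2$ is the number of $y_k$ exceeding $\theta_1$.

(a) \emph{Let $x_0\Lambda\le2$.} Then $0.6<\Lambda<1.88$ by \eqref{two}. From \eqref{tan} and \eqref{basic} with $X=x_0$ and $\gamma=\beta(x_0)$ we get $\Sigma\le\lambda_0\Lambda$. We have $S_1(0.6)>0.26>0.6\lambda_0$ and $S_1(1.88)>0.6657>1.88\lambda_0$. By concavity, $\Sigma\le S_1$.

(b) \emph{Let $x_0\Lambda\ge n$}, and put $X=n/\Lambda\le x_0$. If $X\ge0.87$, then \eqref{tan} and \eqref{basic} give
$$\Sigma\le jb(X)+\lambda(X)\Lambda\le nb(X)+\lambda(X)\Lambda=S_n .$$
If $X<0.87$, then Lemma \ref{key} gives $\sum_{k\le j}y_k\le jA(X)+P(X)\Lambda$. By \eqref{tan}, $\sum_{k\le j}\Gamma(y_k)\le jb(X)+\lambda(X)\Lambda$. Each remaining term is at most $\Gamma(\theta_1)<0.086<b(0.87)<b(X)$. Again $\Sigma\le S_n$.

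(c) \emph{Let $\Lambda\in I=[m/x_0,(m+1)/x_0]$ for some integer $m$ with $2\le m<n$.} On $I$ we have
\begin{equation}\label{slopes}
S_m'\le\lambda_0\le S_{m+1}' .
\end{equation}
Use the first triple $(\theta,\kappa,X_-)$ if $m\le3$ and the second if $m\ge4$. Put $X_+=1.311$ for $m=2$, $X_+=1.24$ for $m=3$, and $X_+=1.21$ for $m\ge4$. Let $\Lambda_-=m/X_-$ and $\Lambda_+=(m+1)/X_+$. Direct evaluation shows, with a margin above $10^{-4}$ in each case, that
$$\varphi(0.87)<\varphi(1.305),\qquad\varphi(0.956)<\varphi(1.195),$$
$$\varphi(1.311)<\varphi(0.874),\qquad\varphi(1.24)<\varphi(0.93),\qquad\varphi(1.21)<\varphi(0.968).$$
Since $\varphi$ increases on $(0,x_0]$ and decreases on $[x_0,2]$, it follows that
\begin{equation}\label{cross}
\begin{aligned}
S_m(\Lambda_-)&\le S_{m+1}(\Lambda_-)&&\text{if }\Lambda_-\in I,\\
S_{m+1}(\Lambda_+)&\le S_m(\Lambda_+)&&\text{if }\Lambda_+\in I .
\end{aligned}
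\end{equation}

Suppose first that $y_{m+1}\le\theta$. Take $X=\max(m/\Lambda,X_-)\le x_0$, $\gamma=\beta(X)$, and $j=\max(2,\#\{k:y_k>\theta\})\le m$. By \eqref{tan} and \eqref{basic},
$$\Sigma\le mb(X)+\lambda(X)\Lambda .$$
If $X=m/\Lambda$, the right side is $S_m$. Otherwise $\Lambda_-\in I$ and $\Lambda_-<\Lambda$, and \eqref{slopes} and \eqref{cross} give
$$\Sigma\le S_m(\Lambda_-)+\lambda_0(\Lambda-\Lambda_-)\le S_{m+1}(\Lambda).$$

Suppose next that $y_{m+1}>\theta$. Take $X=\min((m+1)/\Lambda,X_+)\ge x_0$ and $j=\#\{k:y_k>\theta\}\ge m+1$. We claim that
\begin{equation}\label{claim}
\Sigma\le(m+1)p(X)+\gamma P(X)\Big(\Lambda-\frac{m+1}X\Big),
\end{equation}
where either $\gamma=\beta(X)$, or $m\le3$ and $\gamma=\beta(1)$. This suffices. If $X=(m+1)/\Lambda$, the right side is $S_{m+1}$. Otherwise $X=X_+$, $\Lambda_+\in I$ and $\Lambda<\Lambda_+$. Moreover $\gamma P(X_+)\ge\lambda_0$, because $\lambda(X_+)>\lambda_0$ and $\beta(1)P(1.24)>0.37$. So \eqref{slopes} and \eqref{cross} give
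$$\Sigma\le S_m(\Lambda_+)-\lambda_0(\Lambda_+-\Lambda)\le S_m(\Lambda).$$

We now prove \eqref{claim}. For $m\ge4$ it follows from \eqref{basic} with $\gamma=\beta(X)$, since every $B_k\le b(X)\le0$ by \eqref{tan}. Let $m\le3$. By convexity and the table, $\Gamma(y)\le\beta(1)(y-0.22)$ on $[\theta_1,\theta_3]$, while $A(X)<0.22$. Hence
\begin{equation}\label{neg}
B_k\le0\quad\text{if }\ \theta_1<y_k\le\theta_3\ \text{ and }\ \gamma\ge\beta(1).
\end{equation}
If $y_{m+1}>\theta_3$, take $\gamma=\beta(X)$. Then $B_k\le b(X)\le0$ whenever $y_k>\theta_3$, by \eqref{tan}. Together with \eqref{basic} and \eqref{neg}, this yields \eqref{claim}.

If $y_{m+1}\le\theta_3$, take $\gamma=\beta(1)>0.91\beta(X)$. Condition \eqref{dom} with $\kappa=0.35$ holds, by the last assertion of Lemma \ref{small} for the second triple and because $0.91\cdot0.42>0.35$. By \eqref{tan}, $B_k\le\tau_1(A(X))$ for $k\le m$. The concave function $\tau_1-\Gamma$ exceeds $0.0137$ at both ends of $[\theta_1,\theta_3]$, so $B_{m+1}\le\tau_1(A(X))-0.0137$. The remaining $B_k$ are nonpositive by \eqref{neg}. Thus
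$$\Sigma\le(m+1)\tau_1(Y(X))-0.0137+\gamma P(X)\Big(\Lambda-\frac{m+1}X\Big).$$
The difference $\tau_1(Y(X))-p(X)$ increases on $[1,x_*]$. It is less than $0.00455$ at $X=1.311$ and less than $0.0031$ at $X=1.24$. Since $3\cdot0.00455$ and $4\cdot0.0031$ are both less than $0.0137$, \eqref{claim} follows.

\subsection*{The case $y_2\le\theta_1$}
If $y_2=0$, then $\Sigma\le S_1$ by \eqref{F} and \eqref{two}. So let $y_2>0$.

(d) \emph{Let $\Lambda\le1$, or let $\Lambda\le2.6$ and $y_2\le\theta_0$.} For $y=Y(x)$ with $x\ge2$ we have $t^2K'\ge t^2\log(4/s)>2$, whence
$$y\Gamma'(y)=\frac{stKK'}\pi\ge\frac{stK'}2\ge\frac st\ge\arcsin s=2\Gamma(y).$$
So $q(y)=\Gamma(y)/y^2$ increases on $(0,\theta_3]$, and by \eqref{two},
$$\Sigma\le\Gamma(y_1)+q(y_2)\,y_2(\Lambda-y_1).$$
Note that $F\le\Lambda$, since $Y(x)\le1/x$. Using $y_2\le F-y_1$ when $y_1\ge F/2$, and $y_2\le y_1$ when $y_1\le F/2$, we find
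$$y_2(\Lambda-y_1)\le\frac{2\Lambda-F}{3F}\,(F^2-y_1^2)\le\nu\,(F^2-y_1^2),\qquad\nu=\frac{1+\Lambda\log2}3 .$$
The last step uses the inequality in \eqref{Y}. To obtain $\Sigma\le\Gamma(F)=S_1$, it is therefore enough to show that
$$\Gamma'(y)/(2y)\ge\nu\,q(y_2)\qquad\text{for }y_2\le y\le F.$$
For $y\le\theta_3$ this follows from the above, because $\nu<1$. Let $y>\theta_3$. If $\Lambda\le1$, then $F<Y(0.66)$ by \eqref{F}, and $\nu<0.565$. As $\Gamma'$ is unimodal,
$$\frac{\Gamma'(y)}{2y}\ge\frac{\beta(0.66)}{2Y(0.66)}>0.47>0.565\,q(\theta_1).$$
If $\Lambda\le2.6$ and $y_2\le\theta_0$, then $F<Y(0.13)$, and in the same way
$$\frac{\Gamma'(y)}{2y}\ge\frac{\beta(0.13)}{2Y(0.13)}>0.057>q(\theta_0).$$

For the remaining cases we use \eqref{basic} with the first triple, $j=2$, $X=2$ and $\gamma=\beta(0.33)$. Since $\tau_{0.33}(0)>0$, we have $\Gamma(y_1)-\gamma y_1\le\tau_{0.33}(0)<0.2248$. By convexity, $\Gamma(y_2)-\gamma y_2$ is nonpositive, and it is less than $-0.0465$ if $y_2\ge\theta_0$. Also $2\gamma A(2)<0.0751$ and $\gamma P(2)<0.217$. Hence
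\begin{equation}\label{lin}
\Sigma\le0.3+0.217\Lambda,\qquad\text{and}\qquad\Sigma\le0.254+0.217\Lambda\ \text{ if }y_2\ge\theta_0 .
\end{equation}

(e) \emph{Let $1\le\Lambda\le2.6$ and $y_2\ge\theta_0$.} We have
$$S_1(1)>0.476,\quad S_1(1.88)>0.665,\quad S_2(1.88)>0.664,\quad S_2(2.6)>0.867 .$$
By concavity, the second bound in \eqref{lin} lies below $S_1$ on $[1,1.88]$ and below $S_2$ on $[1.88,2.6]$.

(f) \emph{Let $\Lambda>2.6$.} If $n\ge0.87\Lambda$, put $m=\lceil0.87\Lambda\rceil$. Then $3\le m\le n$ and $0.87\le m/\Lambda\le1.305$, so by \eqref{lin},
$$S_m\ge\varphi(0.87)\Lambda>0.345\Lambda>0.3+0.217\Lambda\ge\Sigma .$$
If $n<0.87\Lambda$, we use the trivial bound $\Sigma\le\pi/4+0.0713(n-1)$. For $n=2$ this is less than $S_2(2.6)<S_2(\Lambda)$. For $n\ge3$ it is less than $0.31n<np(0.87)<S_n$.

Cases (a)--(f) cover all possibilities, and Theorem \ref{th2} is proved.

\end{document}
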